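\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\MR}{\mathrm{MR}}

\begin{document}

\title{Ballistic Spin Injection and Detection beyond the Symmetry Limit
in Fe/Semiconductor/Fe Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an analytical Landauer-B\"uttiker theory of (001) junctions
with bulk Fe leads and a semiconductor spacer whose Fermi level lies at a
small energy $E_0$ above the conduction band edge. With direct contacts
the current polarisation and the magnetoresistance ratio stay below
100\% as $E_0\to0$. With a fourfold-symmetric filter their deficits are
linear in $E_0$. We show that interference in a nonmagnetic interlayer
with $\Delta_1$ and $\Delta_5$ states cancels the linear term. Tuning one
parameter gives deficits of order $E_0^2$, at an unchanged order of the
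conductance. For almost every Fermi wave number of the interlayer, the
choice of its thickness alone gives $E_0^2|\ln E_0|^3$. In a five-orbital
tight-binding model of the interlayer we obtain any power of $E_0$, and
ratios arbitrarily close to 100\% at fixed carrier density.
\end{abstract}

\maketitle

\section{Introduction}

A spin transistor\cite{Datta} needs contacts that inject and detect one
spin direction only. In diffusive transport a metallic ferromagnet does
this poorly unless the interface has a large spin-dependent
resistance.\cite{mismatch} In ballistic transport the band structure
decides. The filter is ideal if one spin direction has no states at the
in-plane wave vectors that conduct,\cite{Kirczenow} a principle since
applied to graphite and to altermagnets.\cite{Karpan} It does not apply
to Fe on a direct-gap semiconductor (SC), since Fe has states of both
spins at the centre $\bar\Gamma$ of the (001) surface Brillouin zone.

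Fe nevertheless filters well, because its minority states have the wrong
symmetry.\cite{Wunnicke,Zwierzycki} Mavropoulos, Wunnicke and
Dederichs\cite{MWD} calculated complete Fe/SC/Fe junctions. With the
Fermi level $E_0=68$~meV above the band edge they found magnetoresistance
(MR) ratios of 99.678\% for GaAs and 97.746\% for ZnSe. They also noted
that 100\% is not reached as $E_0\to0$, since the twofold axis of the
zincblende interface admits the minority $\Delta_{2'}$ state. A layer with
a fourfold axis, such as MgO\cite{Butler} or Ag,\cite{Stiles} closes this
channel. Such layers have been combined with a doped SC acting as a
collimator.\cite{Autes}

What remains is a leak at oblique incidence. It can be the dominant one:
for Ga-terminated Fe/GaAs with a 32-monolayer barrier,
Ref.~\onlinecite{Wunnicke} gives a polarisation of 99.99\% at $\bar\Gamma$
but 99.52\% after integration. Faleev, Parkin and Mryasov\cite{Faleev}
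showed that the minority $\Delta_5$ states make the leak of a fourfold
filter proportional to $k_\parallel^2$. They found $k_\parallel^4$ only
more than 0.4~eV below the Fermi level, where these states are absent. To
our knowledge $k_\parallel^2$ is the best law established for bulk Fe leads
at the Fermi level. In the geometry of Ref.~\onlinecite{MWD} it leaves
deficits $1-P$ and $1-\MR$ proportional to $E_0$, where $P$ is the current
polarisation.

In this article we show that the $k_\parallel^2$ law can be beaten without
changing the leads or adding a magnetic layer. We let the $\Delta_5$ waves
propagate in an interlayer and cancel them by interference. One tuned
homogeneous interlayer gives deficits $O(E_0^2)$. A designed stack, treated
in a tight-binding model, makes them arbitrarily small at fixed $E_0$.

Several ingredients have precedents. Nonmagnetic interlayers are known to
make the MR oscillate.\cite{Itoh} Time reversal is known to make
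transmission zeros generic in a single channel,\cite{Lee} and
antiresonances have been proposed as spin filters for wires with a
magnetic field and spin-orbit coupling.\cite{Wan} The closest idea comes
from photonics, where tuning one parameter removes the leading radiation
loss near a bound state in the continuum.\cite{BIC} The commutator
technique of Section~\ref{sec8} is borrowed from the control of spin
ensembles.\cite{Li}

Sections~\ref{sec2} and \ref{sec3} describe the method and the junctions,
and Section~\ref{sec4} the consequences of symmetry. The leak is calculated
in Section~\ref{sec5} and cancelled in Section~\ref{sec6}.
Section~\ref{sec7} gives the polarisation and MR, and Section~\ref{sec8}
extends the cancellation to all orders. We close with limitations and a
summary in Section~\ref{sec9}.

\section{Method of calculation \label{sec2}}

We consider independent electrons at zero temperature and in linear
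response, without spin-orbit coupling. For each spin the Hamiltonian is
real, periodic in the plane, and of finite range in a localised basis. We
write $\bk$ for $\bk_\parallel$, in units of the inverse lattice constant.
The conductances are
\begin{equation}
g_{\sigma\sigma'}=\frac{e^2}{h}\int\frac{d^2k}{(2\pi)^2}\,
T_{\sigma\sigma'}(\bk),
\end{equation}
where the indices denote majority ($\up$) or minority ($\dn$) character in
the left and right lead. The ratios tabulated in Ref.~\onlinecite{MWD} are
given by
\begin{equation}
1-P=\frac{2g_{\dn\dn}}{g_{\up\up}+g_{\dn\dn}},\quad
1-\MR=\frac{g_{\up\dn}+g_{\dn\up}}{g_{\up\up}+g_{\dn\dn}}.
\label{def}
\end{equation}

The product $\Theta$ of complex conjugation and the twofold rotation about
$z$ preserves $\bk$ and reverses the current along $z$. We normalise the
right-moving waves to unit flux and take their $\Theta$-images as the
left-moving ones. All scattering matrices are then unitary and symmetric.

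We project the channel basis at $\bar\Gamma$ onto the corresponding
subspace at $\bk$ and orthonormalise it. In this basis the scattering
matrices are analytic near $\bar\Gamma$, barring band edges and bound
states, and covariant under the point group. A $\Delta_5$ doublet is then a
two-component vector. It propagates over $L$ periods with a unitary matrix
$e^{iQ(\bk)L}$, where $Q$ is even in $\bk$, so that $Q=q_5+O(k^2)$.

Multiple scattering between interfaces is a finite linear system for the
amplitudes of propagating and evanescent waves. Suppose that the system
without the evanescent waves has a uniformly bounded inverse. By the
Neumann series, restoring them across a layer of thickness $L$ changes the
amplitudes, and their first derivatives at $\bar\Gamma$, by
\begin{equation}
O(e^{-\kappa L}).
\label{evan}
\end{equation}
Here $\kappa>0$ is smaller than all decay constants. The constants
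$c,C>0$, and those in $O(\cdot)$, depend on the materials but not on $\bk$
or $E_0$. In Sections~\ref{sec5}--\ref{sec7} they are also independent of
the thicknesses, unless these are said to be fixed.

\section{The systems under study \label{sec3}}

The junctions are
\[
\mathrm{Fe\,|\,X\,|\,N\,|\,SC\,|\,N\,|\,X\,|\,Fe},
\]
with nonmagnetic metals X and N of $L$ and $L_N$ lattice periods, and a SC
of thickness $D$. We call Fe$|$X$|$N, with N semi-infinite, the contact,
and denote its transmission by $T^c_\sigma(\bk)$. In the SC,
$k_F^2\propto E_0$ and $k_z\simeq(k_F^2-k^2)^{1/2}$. We assume the
following.

(i) Fe, X and N share a square primitive cell and the point group
$C_{4v}$. At $\bar\Gamma$ and $E_F$, minority Fe has one $\Delta_5$
doublet, one $\Delta_2$ and one $\Delta_{2'}$ state, but no $\Delta_1$
state. Majority Fe has $\Delta_1$ and $\Delta_5$ states.\cite{Butler,Faleev}
In each direction X carries only one $\Delta_1$ wave and one $\Delta_5$
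doublet, with wave numbers $q_1$ and $q_5$. The metal N carries only one
$\Delta_1$ wave, with wave number $q_N$.

(ii) There are no accidental degeneracies. These states have non-zero
velocities, and their Bloch factors coincide only as required by symmetry.
No single interface has a bound state at $E_F$ at $\bar\Gamma$. The
transmission between states of equal symmetry does not vanish.

(iii) The N$|$SC interface need only have $C_{2v}$ symmetry, and has the
ordinary threshold behaviour.\cite{Wunnicke} Its transmission obeys
$ck_z\le T_0\le Ck_z$, and its evanescent amplitudes are bounded. Its
reflection amplitude $\rho_0$, seen from N, tends to a constant
$e^{i\phi_0}$ uniformly for $k<k_F$ as $k_F\to0$.

(iv) The zincblende cell folds $\bar{\mathrm M}$ onto $\bar\Gamma$. At
$\bar{\mathrm M}$, N has no propagating state and the contact has no bound
state at $E_F$. When $L$ grows we need this uniformly in $L$. It suffices
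that the interfaces have no bound state there and that Fe totally reflects
no combination of the propagating waves, if any, of X at
$\bar{\mathrm M}$.

As usual we also exclude a dispersionless bound state exactly at $E_F$.
Natural choices for N are Ag and Au.\cite{Stiles,Autes} A candidate for X
is Pd, whose $\Delta_5$ band crosses $E_F$ and forms quantum well
states.\cite{Pd} The derivations use only (i)--(iv).

\section{The role of symmetry \label{sec4}}

Covariance under $C_{4v}$ fixes the leading order of each scattering
amplitude. Between $\Delta_1$ and $\Delta_5$ it is proportional to the
vector $\bk$. Between $\Delta_1$ and $\Delta_2$ or $\Delta_{2'}$ it is
proportional to $k_x^2-k_y^2$ or $k_xk_y$. Between $\Delta_5$ and
$\Delta_2$ or $\Delta_{2'}$ it is $O(k)$. Amplitudes within one
representation are even in $\bk$.

A unit wave incident from N therefore enters the minority $\Delta_5$
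doublet of Fe with amplitude $\tau\bk+O(k^3)$. For a fixed contact,
\begin{equation}
T^c_\dn=|\tau|^2k^2+O(k^4).
\label{k2}
\end{equation}
This is the law of Ref.~\onlinecite{Faleev}. Symmetry does not make $\tau$
vanish, but it fixes its phase.

At $\bk=0$ the contact totally reflects the $\Delta_1$ wave of N, with
phase $\chi_1$, and the minority $\Delta_5$ wave of Fe, with phase
$\chi_5$. The corresponding columns of the symmetric scattering matrix are
orthogonal. To first order in $k$ this reads
$\tau e^{-i\chi_1}+\tau^*e^{i\chi_5}=0$, so that
\begin{equation}
\tilde\tau=-i\tau\,e^{-i(\chi_1+\chi_5)/2}\quad\text{is real.}
\label{real}
\end{equation}
Removing the whole $k^2$ term, for every direction of $\bk$, is thus a
single real condition. We now show that it can be met.

\section{Results for the spin-dependent transmission \label{sec5}}

Put $\theta_j=q_jL$. Up to the evanescent correction (\ref{evan}), we find
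\begin{align}
\tau&=2i\,ww'f,\label{tau}\\
f&=|\mu|\sin(\theta_5+\alpha)+|\mu'|\sin(\theta_1+\alpha').\label{f}
\end{align}
The constants $\mu,\mu',\alpha,\alpha'$ belong to the interfaces, and
$|ww'|$ lies between two positive constants. The leak is a sum of two real
waves, one generated at each side of X.

We begin the derivation at the Fe$|$X interface, for minority spin. Let
$a_1,\mathbf a_5$ be the amplitudes arriving from X, $b_1,\mathbf b_5$ the
reflected ones, and $\mathbf y$ the $\Delta_5$ amplitude sent into Fe. To
first order in $\bk$,
\begin{align}
b_1&=e^{i\phi}a_1+\epsilon\,\bk\cdot\mathbf a_5,\nonumber\\
\mathbf b_5&=r\,\mathbf a_5+\epsilon\,\bk\,a_1,\label{S1}\\
\mathbf y&=t\,\mathbf a_5+\eta\,\bk\,a_1,\nonumber
\end{align}
with $|r|^2+|t|^2=1$ and $t\ne0$. Flux conservation requires
\begin{equation}
t^*\eta+r^*\epsilon+\epsilon^*e^{i\phi}=0.
\label{flux}
\end{equation}
Define $\mu=-\eta/t$ and $\xi=\epsilon+r\mu-\mu^*e^{i\phi}$. Then
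Eq.~(\ref{flux}) becomes $\xi^*e^{i\phi}+r^*\xi=0$. Since $|r|<1$, this
forces $\xi=0$. With $\tilde{\mathbf a}=\mathbf a_5-\mu\bk a_1$ we obtain
\begin{equation}
\mathbf y=t\,\tilde{\mathbf a},\qquad
\mathbf b_5=r\,\tilde{\mathbf a}+\mu^*e^{i\phi}\bk\,a_1 .
\label{left}
\end{equation}
A $\Delta_1$ wave with the admixture $\mathbf a_5=\mu\bk a_1$ is therefore
totally reflected to this order.

At the X$|$N interface the two symmetries exchange roles. The doublet is
totally reflected, with phase $\phi'$, and the $\Delta_1$ wave has
amplitudes $r'$ and $t'$. Let $a'_j$ arrive from X and $b'_j$ leave into X,
with unit amplitude incident from N. Then
\begin{align*}
b_1'&=r'a_1'+t'+O(ka_5'),\\
\mathbf b_5'&=e^{i\phi'}\mathbf a_5'+\bk(\epsilon'a_1'+\eta').
\end{align*}
The primed constants also obey Eq.~(\ref{flux}). With $\mu'=-\eta'/t'$ the
same argument gives $\epsilon'+r'\mu'=\mu'^*e^{i\phi'}$, and hence
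\begin{equation}
\mathbf b_5'=e^{i\phi'}\mathbf a_5'
+\bk\,(\mu'^*e^{i\phi'}a_1'-\mu'b_1').
\label{right}
\end{equation}

Propagation through X gives $a_j'=e^{i\theta_j}b_j$ and
$a_j=e^{i\theta_j}b_j'$. All $\Delta_5$ amplitudes are $O(k)$, so they
affect the $\Delta_1$ amplitudes only in second order. Thus
\begin{gather*}
a_1=\frac{t'e^{i\theta_1}}{1-r'e^{i(2\theta_1+\phi)}},\\
a_1'=e^{i(\theta_1+\phi)}a_1,\qquad b_1'=e^{-i\theta_1}a_1 .
\end{gather*}
Inserting these and Eq.~(\ref{left}) into Eq.~(\ref{right}), with
$\Phi=(\phi+\phi')/2$, we find
\begin{multline}
\bigl(1-re^{i(2\theta_5+\phi')}\bigr)\tilde{\mathbf a}
=2i\,\bk\,a_1e^{i(\theta_5+\Phi)}\\
\times\mathrm{Im}\bigl[\mu^*e^{i(\theta_5+\Phi)}
+\mu'^*e^{i(\theta_1+\Phi)}\bigr].
\end{multline}
Since $\mathbf y=t\tilde{\mathbf a}$, this is Eq.~(\ref{tau}), with
$\alpha=\Phi-\arg\mu$, $\alpha'=\Phi-\arg\mu'$ and
\begin{equation}
w=\frac{t\,e^{i(\theta_5+\phi'/2)}}{1-re^{i(2\theta_5+\phi')}},\quad
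w'=\frac{t'e^{i(\theta_1+\phi/2)}}{1-r'e^{i(2\theta_1+\phi)}}.
\label{w}
\end{equation}
Summing the multiple reflections at $\bk=0$ gives $e^{i\chi_5}=w/w^*$ and
$e^{i\chi_1}=w'/w'^*$. With the corresponding branch in Eq.~(\ref{real}),
the exact coefficient is therefore
\begin{equation}
\tilde\tau=2|ww'|\,f+O(e^{-\kappa L}).
\label{exact}
\end{equation}

We also need estimates that are uniform in $L$. Regard the propagation
matrices of $\Delta_1$ and $\Delta_5$ as independent variables of norm at
most one. At $\bk=0$ the multiple-scattering denominators are at least
$1-|r|$ and $1-|r'|$, whatever these matrices are. The inverse of the
linear system is thus uniformly bounded for small $k$, which also justifies
the use of Eq.~(\ref{evan}).

The amplitudes in minority Fe vanish at $\bk=0$ for all such matrices, so
their derivatives with respect to the matrices are $O(k)$. The true
matrices differ from $e^{i\theta_j}$ by $O(Lk^2)$. Including the
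$\Delta_2$ and $\Delta_{2'}$ channels, we conclude that
\begin{equation}
T^c_\dn\le C\bigl(|f|k+k^2+Lk^3+e^{-\kappa L}\bigr)^2 .
\label{unif}
\end{equation}

For majority spin both symmetries are open to Fe, so the inverse is again
uniformly bounded. At $\bk=0$ the $\Delta_1$ wave crosses two interfaces in
series. Its transmission is at least a quarter of the product of their
transmissions, for any $\theta_1$. Hence, for small $k$ and large $L$,
\begin{equation}
T^c_\up\ge c .
\label{maj}
\end{equation}

\section{Interference zeros and the interlayer thickness \label{sec6}}

The function $f$ has zeros whatever the interface constants are. We take
$|\mu|\ge|\mu'|$; otherwise the two waves are interchanged in what follows.

Suppose first that the contact depends smoothly on a parameter $\lambda$
that preserves $C_{4v}$, such as a strain or a rigid shift of the potential
of X. Let $|\mu|>|\mu'|$ and $dq_5/d\lambda\ne0$ at $\lambda_0$. Then for
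every sufficiently large $L$ there is a value
$\lambda=\lambda_0+O(1/L)$ at which $\tau$ vanishes exactly.

Indeed, over an interval of length $O(1/L)$ the phase $\theta_5+\alpha$
advances by more than $2\pi$. Where its sine equals $\pm1$, $f$ has the
same sign and its modulus is at least $|\mu|-|\mu'|$. By
Eq.~(\ref{exact}) the real continuous function $\tilde\tau$ changes sign,
and so it has a zero. For this fixed contact Eq.~(\ref{k2}) gives
\begin{equation}
T^c_\dn=O(k^4).
\label{k4}
\end{equation}

A metal is not easily tuned, so we next allow only the integer $L$ to vary.
Fix $\mu,\mu',\alpha,\alpha'$ and $q_1$. For almost every $q_5$, and every
sufficiently small $k_F$, there is a thickness
$L=O(k_F^{-1}|\ln k_F|^{3/2})$ such that
\begin{equation}
T^c_\dn\le Ck_F^4|\ln k_F|^3\qquad(k\le k_F).
\label{k4log}
\end{equation}

To prove this, choose for each $L$ a number $\gamma_L$ with
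\[
|\mu|\sin(2\pi\gamma_L+\alpha)=-|\mu'|\sin(q_1L+\alpha').
\]
Put $x=q_5/2\pi$. If $Lx-\gamma_L$ is within $\delta$ of an integer, then
$|f|\le2\pi|\mu|\delta$. For $n=2^j$, let $Z(x)$ count the thicknesses
$n/2<L\le n$ with this property. For $x$ uniform in $[0,1]$ and
$\delta<1/2$, the mean of $Z$ is $n\delta$.

The $m$th Fourier coefficient of an interval of length $2\delta$ has
modulus at most $\min(2\delta,1/\pi|m|)$. Two thicknesses $L,L'$ with
greatest common divisor $d$ share only the frequencies $mLL'/d$. Their
covariance is therefore at most
\[
\sum_{m\ne0}\min\Bigl(2\delta,\frac{2d}{\pi|m|n}\Bigr)^2
\le\frac{16\,\delta d}{\pi n}.
\]
The sum of $d$ over all pairs is at most
$\sum_{d\le n}d\,(n/d)^2\le n^2(1+\ln n)$. By Chebyshev's inequality, the
set where $Z=0$ has measure at most $6(1+\ln n)/(n\delta)$.

For $\delta=(\ln n)^3/n$ this is $O(j^{-2})$. By the Borel-Cantelli lemma,
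almost every $x$ has $Z>0$ for all large $j$. Now take $n$ within a factor
of two of $k_F^{-1}|\ln k_F|^{3/2}$. Both $|f|$ and $Lk_F^2$ are then
$O(k_F|\ln k_F|^{3/2})$, and Eq.~(\ref{unif}) gives Eq.~(\ref{k4log}).

The fourth power is in general the limit for this interlayer. At a zero of
$f$ the wave reaching Fe has $\mathbf a_5=\mu\bk a_1$. Its second-order
amplitudes into $\Delta_2$ and $\Delta_{2'}$, relative to $a_1$, are then
fixed by the Fe$|$X interface alone. We return to these channels in
Section~\ref{sec8}.

\section{Current polarisation and magnetoresistance \label{sec7}}

We now attach the semiconductor, in the regime where it is thick enough for
propagating states to carry the current. That is, we let $D\to\infty$ at
fixed $E_0$. With $L_N$ of order $|\ln E_0|$, chosen as below, we obtain
\begin{equation}
1-P=O(E_0^2),\qquad 1-\MR=O(E_0^2)
\label{main}
\end{equation}
for the tuned contact. With the thickness alone the bounds are
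$O(E_0^2|\ln E_0|^3)$. In both cases $g_{\up\up}$ is of order $E_0^{3/2}$,
as for a direct contact.

Let $\rho_\sigma$ be the reflection amplitude of the contact, seen from N.
Without evanescent waves in N, the transmission from the SC into Fe is
\begin{equation}
T_\sigma=\frac{T_0\,T^c_\sigma}
{|1-\rho_0\rho_\sigma e^{2iq_N(\bk)L_N}|^2}.
\label{half}
\end{equation}
For majority spin the denominator is bounded below by Eq.~(\ref{maj}). For
minority spin we must avoid a quantum well resonance in N.

The numbers $e^{i(\phi_0+\chi_1+2q_NL_N)}$ for two consecutive values of
$L_N$ are a distance $2|\sin q_N|>0$ apart. One of them is therefore at
least $|\sin q_N|$ away from 1. We take $L_N$ to be such a value among the
first two integers above $3\kappa^{-1}|\ln k_F|$. Since
$\rho_\dn=e^{i\chi_1}+O(k+Lk^2)$ and $(L+L_N)k_F^2\to0$, the denominator is
then bounded below for all $k<k_F$.

By Eq.~(\ref{evan}) and (iv), the evanescent waves in N change the
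amplitudes by $O(k_F^3)$. This includes the $\Delta_{2'}$ wave admitted by
the zincblende interface, and the folded waves. If $\Lambda$ is the maximum
of $T^c_\dn$ for $k\le k_F$, we have
\begin{equation}
\begin{aligned}
T_\dn&\le C(k_F\Lambda+k_F^6)&&(k<k_F),\\
T_\up&\le Ck_F&&(k<k_F),\\
T_\up&\ge ck_F&&(k<k_F/2).
\end{aligned}
\label{bounds}
\end{equation}
The right half of the junction is a symmetry image of the left half and
obeys the same bounds.

It remains to include the Fabry-Perot resonances of the SC, at which even
minority electrons can be fully transmitted. Let $T$ and $T'$ be the
transmissions of the two halves, and $R^2=(1-T)(1-T')$. The Airy formula
can be written as
\begin{equation}
T_{\sigma\sigma'}=\frac{TT'}{T+T'-TT'}
\sum_{m=-\infty}^\infty R^{|m|}e^{im(2k_zD+\psi)},
\end{equation}
where $\psi$ is the sum of the reflection phases. The moduli of the terms
add up to $TT'/(1-R)^2\le1$.

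As $D\to\infty$, each term with $m\ne0$ integrates to zero by the
Riemann-Lebesgue lemma. The evanescent contributions vanish at almost every
$\bk$, and transmissions are bounded. Dominated convergence leaves
\begin{equation}
g_{\sigma\sigma'}=\frac{e^2}{h}\int_{k<k_F}\frac{d^2k}{(2\pi)^2}\,
\frac{T_\sigma T'_{\sigma'}}
{T_\sigma+T'_{\sigma'}-T_\sigma T'_{\sigma'}} .
\label{avg}
\end{equation}
The integrand lies between $\frac12\min(T_\sigma,T'_{\sigma'})$ and
$\min(T_\sigma,T'_{\sigma'})$. By Eq.~(\ref{bounds}), $g_{\up\up}$ is of
order $k_F^3$, while the other three conductances are
$O(k_F^3\Lambda+k_F^8)$. Both deficits in Eq.~(\ref{def}) are thus
$O(\Lambda+k_F^5)$. Equations~(\ref{k4}) and (\ref{k4log}) now give the
stated results.

Conversely, for a fixed contact with $\tau\ne0$, Eq.~(\ref{half}) gives
$T_\dn\ge ck_F^3$ for $k_F/4<k<k_F/2$. Both deficits are then exactly of
order $E_0$. This is the behaviour of an untuned fourfold filter.
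Table~\ref{tab} collects the laws.

\begin{table}
\caption{Order of $1-P$ and $1-\MR$ as $E_0\to0$. The last three entries
are upper bounds.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ll}
Contact & Deficits\\ \hline
Direct Fe$|$SC (Ref.~\onlinecite{MWD}) & constant\\
Fourfold filter with $\tau\ne0$ & $E_0$\\
Fe$|$X$|$N, thickness chosen & $E_0^2|\ln E_0|^3$\\
Fe$|$X$|$N, one parameter tuned & $E_0^2$\\
Model stack of Section~\ref{sec8} & any power of $E_0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Cancellation to all orders \label{sec8}}

An interlayer that carries all four minority channels, in addition to
$\Delta_1$, removes the limit met in Section~\ref{sec6}. We show this in a
model, in which two statements hold.

(a) For every $p$ there is a finite nonmagnetic stack with
$T^c_\dn=O(k^{2p})$ and $T^c_\up\ge c$ near $\bar\Gamma$.

(b) There is a $k_*>0$ such that finite stacks make $T^c_\dn$ arbitrarily
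small on the whole disc $k\le k_*$, while $T^c_\up\ge c$ there with $c$
independent of the stack.

The layer X now consists of square planes with the orbitals $s$, $p_x$,
$p_y$, $d_{x^2-y^2}$ and $d_{xy}$. Equal orbitals in adjacent planes are
coupled by the hopping $-1$. Each plane has adjustable on-site energies and
first- and second-neighbour hoppings of $C_{4v}$ symmetry. At $E_F$,
\begin{equation}
\psi_{n+1}=A_n(\bk)\psi_n-\psi_{n-1},
\end{equation}
where $A_n+E_F$ is the Hamiltonian of plane $n$. After the $p$ orbitals are
multiplied by $i$, $A_n$ is real and symmetric, and $\Theta$ acts as
complex conjugation.

We start from a uniform host in which all five waves propagate at
$\bar\Gamma$. Its interfaces with Fe and N satisfy (ii). We assume that no
majority $\Delta_2$ or $\Delta_{2'}$ quantum well level lies at $E_F$ at
$\bar\Gamma$; a shift of on-site energies removes such a level. Between two
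host planes we insert a stack with transfer matrix $G(\bk)$, acting on
$z=(\psi_n,\psi_{n-1})$. We first construct an ideal $G$, and then
approximate it by actual planes.

The $4\times5$ transmission matrix from the host into minority Fe has rank
four at $\bar\Gamma$, where its kernel is the $s$ wave. Near $\bar\Gamma$
the kernel is thus one-dimensional, analytic and covariant. It defines a
solution with no propagating part in Fe, and its $\Theta$-image has the
same property. Taking the real or the imaginary part, we obtain a real
solution $z_L(\bk)$ of this kind with non-zero $s$ component at
$\bar\Gamma$.

On the other side, take the scattering state of the host$|$N interface with
a unit wave incident from N. Its real or its imaginary part, $z_R(\bk)$,
has a non-zero $s$ component in the host at $\bar\Gamma$. Its incident
amplitude in N is also non-zero, since the reflection there is not total.
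If $Gz_L=z_R$, the two pieces join into a scattering state with no
transmission into minority Fe.

Such a $G$ can be built from the shears
\begin{equation}
U(A)=\begin{pmatrix}1&A\\0&1\end{pmatrix},\qquad
V(A)=\begin{pmatrix}1&0\\A&1\end{pmatrix}.
\end{equation}
Let $e$ be the unit vector of the $s$ orbital, and put
$B(u)=ue^T+eu^T$ for a covariant vector $u(\bk)$. If $\psi$ is covariant
and $\psi_s(0)\ne0$, then $B(u)\psi$ equals any prescribed covariant vector
$v$ for
\[
u=\frac{v}{\psi_s}-\frac{(v\cdot\psi)\,e}{2\psi_s^2}.
\]
So one half of $z$ can be changed at will, provided that the other half has
a non-zero $s$ component. At most three shears bring $z_L$ to $(0,e)$, and
likewise $z_R$. Hence a product $G_*$ of at most six shears, with analytic
covariant $u$, maps $z_L$ to $z_R$ near $\bar\Gamma$.

At $\bar\Gamma$ every covariant $u$ is parallel to $e$, so $G_*(0)$ is the
identity outside the $\Delta_1$ sector. No bound state is created in the
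other sectors. None exists in the $\Delta_1$ sector, which is open to N.

Moreover $T^c_\up(0)>0$. Otherwise the $\Delta_1$ wave would vanish in the
host next to Fe, hence throughout the host, contradicting $t'\ne0$. By
continuity there is a disc $k\le k_*$ on which the scattering amplitudes
are Lipschitz functions of $G$ near $G_*$. On it,
\begin{equation}
T^c_\dn\le C\,\|G-G_*\|^2,\qquad T^c_\up\ge c .
\label{lip}
\end{equation}

We now realise $G_*$ by planes. One plane has the transfer matrix
$W(A)=\bigl(\begin{smallmatrix}A&-1\\1&0\end{smallmatrix}\bigr)$, and
\begin{equation}
W(A)W(0)^3=U(A),\qquad W(0)^3W(A)=V(-A).
\end{equation}
The allowed matrices $A$ form a real vector space. Finite stacks therefore
realise the whole group generated by the one-parameter groups $U(\lambda A)$
and $V(\lambda A)$.

Consider the matrices $A$ for which the generators of both shears belong to
the generated Lie algebra. They form a vector space $\mathcal A$. A double
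commutator shows that, with $A_1,A_2,A_3$, it contains
$A_1A_2A_3+A_3A_2A_1$.

Put $\nu_x=1-\cos k_x$, $\nu_y=1-\cos k_y$ and $\Pi=ee^T$. The $s$ level
and the $s$--$s$ hoppings supply $\Pi$, $(\nu_x+\nu_y)\Pi$ and
$\nu_x\nu_y\Pi$. The $s$--$p$ and $s$--$d$ hoppings supply $B(u)$ for
\begin{gather*}
u_p=(\sin k_x,\sin k_y),\quad u_p=(\nu_y\sin k_x,\nu_x\sin k_y),\\
u_{x^2-y^2}=\nu_x-\nu_y,\qquad u_{xy}=\sin k_x\sin k_y .
\end{gather*}
The triple product of $F\Pi$, $\Pi$ and $F'\Pi$ is $2FF'\Pi$. So
$\mathcal A$ contains $F\Pi$ for every symmetric polynomial
$F(\nu_x,\nu_y)$. The triple product of $F\Pi$, $\Pi$ and $B(u)$ is $FB(u)$
for each of the four vectors listed.

Every polynomial in $\nu_x,\nu_y$ has the form $F+\nu_yF'$ with $F,F'$
symmetric. Every antisymmetric one is $\nu_x-\nu_y$ times a symmetric one.
Thus $\mathcal A$ contains $B(u)$ for every covariant analytic $u$ whose
series in $\nu_x,\nu_y$ is truncated at any finite order.

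Modulo terms $O(k^p)$, transfer matrices form a finite-dimensional Lie
group. There, the subgroup generated by a family of one-parameter groups is
the connected Lie subgroup of the generated Lie algebra.\cite{JS} Some
finite stack therefore has $G=G_*+O(k^p)$, and Eq.~(\ref{lip}) gives (a).

For (b), choose $k_*$ so that the series converge uniformly on the disc.
The Lie-Trotter formulae for sums and commutators also converge uniformly
in $\bk$. Finite stacks therefore approximate $G_*$ uniformly, and
Eq.~(\ref{lip}) gives (b).

Finally we attach the SC. Since $1-|\rho_0|\ge T_0/2$, Eq.~(\ref{half})
gives, for every $L_N$,
\[
T_\dn\le4T^c_\dn/T_0,\qquad T_\up\ge T_0T^c_\up/4 .
\]
For a fixed stack the evanescent corrections vanish at almost every $\bk$
as $L_N\to\infty$, so (iv) is needed here only in that N is closed at
$\bar{\mathrm M}$. The integral of $1/k_z$ over the Fermi disc is
$O(k_F)$. Equation~(\ref{avg}) then yields
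\begin{equation}
\limsup_{L_N\to\infty}\ \max(1-P,\,1-\MR)\le C\Lambda/k_F^2 .
\end{equation}
By (a), a single contact achieves any prescribed power of $E_0$. By (b),
both ratios come arbitrarily close to 100\% at any fixed, sufficiently
small $E_0$, while $g_{\up\up}$ stays above a fixed positive value.

\section{Limitations and summary \label{sec9}}

Our results are analytical, and we have made no {\it ab initio}
calculation. The constants $\mu$, $\mu'$ and the prefactor in
Eq.~(\ref{main}) are not known for any specific material. Assumptions
(i)--(iv) remain to be checked for Pd, which is also close to
ferromagnetism. We therefore claim better limiting laws, and no particular
percentage at the parameters of Ref.~\onlinecite{MWD}. The model of
Section~\ref{sec8} demands a control over hoppings that real materials do
not offer. It shows that short-range nonmagnetic layers are subject to no
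limiting power law, but it is not a growth recipe.

As in Ref.~\onlinecite{MWD}, the interfaces are ideal and transport is
coherent. Interface disorder,\cite{Zwierzycki} spin-orbit coupling and a
finite temperature or bias will set a floor under the deficits. The
required precision also grows as $E_0$ falls: by Eq.~(\ref{k2}), a residual
$|\tau|$ is harmless only while it is $O(k_F)$.

To summarise, the $k_\parallel^2$ leak of a symmetry-filtering Fe contact is
governed by one real amplitude. In an interlayer with $\Delta_1$ and
$\Delta_5$ states this amplitude is a sum of two waves, and it can be made
to vanish. The polarisation and MR of an Fe/SC/Fe junction then approach
100\% as $E_0^2$, whereas symmetry alone gives $E_0$ and a direct
zincblende contact leaves a finite deficit. In a model interlayer that
carries all the minority channels, the ideal values can be approached at
fixed carrier density.

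\end{document}
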